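\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qed}{\hspace*{\fill} $\Box$}

\begin{document}

\title{{\bf Directed cycles of divisible length in subexponential time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a positive integer and $S \subseteq \Z_q$. We consider the problem of deciding whether a digraph on $n$ vertices has a dicycle whose length modulo $q$ lies in $S$. The cases with $0 \notin S$ have been classified as polynomial or ${\cal NP}$-complete, but for $q \geq 3$ even the case $S=\{0\}$ is open. We solve every case with $0 \in S$ in time $2^{O(\sqrt{n}\log^2 n)}$. It follows that, under the Exponential Time Hypothesis, the problem has a subexponential algorithm if and only if $0 \in S$ or $\Z_q \setminus S$ is a subgroup. More generally, if the arcs are labelled by a group of order $q \leq n$, we find $t$ disjoint zero-sum dicycles of minimum total length in time $2^{O(\sqrt{tqn}\log^2 n)}$. Whether the cases with $0 \in S$ are polynomial remains open.
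\end{abstract}

\section{Introduction}

Our digraphs are finite and loopless, and parallel arcs are permitted. For terms not explained here we refer to \cite{BG}. Directed paths and cycles are called {\em dipaths} and {\em dicycles}. They never repeat a vertex, and a single vertex counts as a dipath. {\em Disjoint} means vertex-disjoint. A {\em subdivision} of a digraph arises by replacing its arcs with internally disjoint dipaths of positive length. A digraph is {\em cubic} if each vertex has in-degree $1$ and out-degree $2$, or in-degree $2$ and out-degree $1$. A {\em separator} of a digraph $D$ is a set $Z \subseteq V(D)$ such that each strong component of $D-Z$ has at most $\frac{19}{20}|V(D)|$ vertices.

For every fixed positive integer $q$ and every fixed $S \subseteq \Z_q$ we have the following problem.

\begin{problem}\label{P1}
Given a digraph $D$, decide if $D$ has a dicycle whose length modulo $q$ belongs to $S$.
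\end{problem}

{\sc Arkin}, {\sc Papadimitriou}, and {\sc Yannakakis} \cite{APY} proved that this is ${\cal NP}$-complete if $q \geq 3$ and $S$ consists of a single nonzero residue. {\sc Hemaspaandra}, {\sc Spakowski}, and {\sc Thakur} extended their result to all sets which avoid $0$.

\begin{theorem}\cite{HST}\label{hst}
Suppose that $0 \notin S$. Then Problem \ref{P1} is solvable in polynomial time if $\Z_q \setminus S$ is closed under addition, that is, a subgroup. Otherwise it is ${\cal NP}$-complete.
\end{theorem}

Much less is known if $0 \in S$. The smallest interesting case is the even cycle problem, which was solved by {\sc Robertson}, {\sc Seymour}, and {\sc Thomas}, and by {\sc McCuaig}.

\begin{theorem}\cite{RST,McC}
Problem \ref{P1} is solvable in polynomial time for $q=2$ and $S=\{0\}$.
\end{theorem}

{\sc Bj\"orklund}, {\sc Husfeldt}, and {\sc Kaski} \cite{BHK} find even a shortest even dicycle in randomized polynomial time. {\sc Galluccio} and {\sc Loebl} \cite{GL} test in polynomial time whether all dicycles of a planar digraph have a given length modulo $q$. In general digraphs, the complexity of detecting a dicycle of length divisible by $q$ is open for every $q \geq 3$, see \cite{HST,Am}. We know of no earlier algorithm for it with running time $2^{o(n)}$, where $n=|V(D)|$.

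We show that all the cases with $0 \in S$ can be solved in time $2^{O(\sqrt n \log^2 n)}$. None of the ${\cal NP}$-complete cases of Theorem \ref{hst} can be solved in time $2^{o(n)}$ unless the Exponential Time Hypothesis (ETH) fails. Under ETH, this determines exactly which pairs $q,S$ admit a subexponential algorithm (Theorem \ref{dichotomy}). We do not obtain a polynomial algorithm, and we do not rule out ${\cal NP}$-completeness for $0 \in S$.

Our algorithm works in a wider setting. Let $\Gamma$ be a finite group, written multiplicatively and not necessarily abelian. A {\em $\Gamma$-labelling} of $D$ is a map $\lambda: A(D) \to \Gamma$. We assume that parallel arcs have different labels. The {\em weight} of a dipath is the product of its labels in the order of traversal. The weight of a dicycle is defined in the same way, up to conjugation, and a {\em zero dicycle} is one of weight $1$.

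\begin{problem}\label{P2}
We are given the multiplication table of a group $\Gamma$ of order $q$, a set $S \subseteq \Gamma$ which contains $1$ and is closed under conjugation, a $\Gamma$-labelled digraph $D$, and an integer $t \geq 1$. Find $t$ disjoint dicycles of $D$ with weights in $S$ and of minimum total length, or report that there are no $t$ such dicycles.
\end{problem}

We solve Problem \ref{P2} deterministically in time $(qn)^{O(\sqrt{tqn}\log n)}$ (Theorem \ref{main}). The cases of Problem \ref{P1} with $0 \in S$ are obtained by taking $t=1$ and labelling all arcs with the residue $1$ in the additive group $\Z_q$.

In undirected graphs, {\sc Thomassen} \cite{Th} showed that treewidth exceeding some function of $q$ forces a cycle of length divisible by $q$. The directed analogue is false, as we shall see at the end of Section \ref{S4}, but it becomes true if the width is allowed to be about $\sqrt{qn}\log n$.

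To prove this we need a digraph which has a zero dicycle under every labelling. {\sc Alon} and {\sc Krivelevich} \cite{AK} showed for cyclic groups that large complete digraphs have this property. The number of vertices was subsequently reduced to $O(q)$, see \cite{MS}, and this holds for all groups \cite{BBK}. Such digraphs have about $q^2$ arcs. In Section \ref{S2} we give a cubic digraph, the ladder, which needs only $9(q+1)$ arcs. In Section \ref{S3} we show that every digraph has a small separator or contains a small subdivision of the ladder. Section \ref{S4} contains the algorithm, and Section \ref{S5} the lower bound and the classification.

\section{Digraphs containing a long ladder}\label{S2}

The {\em ladder} $L_k$ is built from $k$ disjoint {\em stations}. Station $j$ has the six vertices $a_j,a_j',b_j,b_j',u_j,v_j$ and the seven arcs
\[ a_ja_j',\quad b_jb_j',\quad a_ju_j,\quad b_ju_j,\quad u_jv_j,\quad v_ja_j',\quad v_jb_j'. \]
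We add the {\em links} $a_j'a_{j+1}$ and $b_{j+1}'b_j$ for $j \in \{1,\dots,k-1\}$, and the two arcs $b_1'a_1$ and $a_k'b_k$. The result is cubic and has $9k$ arcs.

The $a$-vertices form a track running forwards, and the $b$-vertices a track running backwards. At each station either track can make a detour through the common arc $u_jv_j$. As in \cite{AK,MS,BBK}, we let a set of dipath weights grow step by step. Here each station either enlarges the set or closes a zero dicycle.

\begin{lemma}\label{ladder}
Let $\Gamma$ be a group of order $q$, and let $\lambda$ be a $\Gamma$-labelling of $L_k$. Then any $q+1$ consecutive stations, together with the links between them, contain a zero dicycle.
\end{lemma}

{\bf Proof.}
Renumber these stations as $1,\dots,q+1$, and suppose that there is no such dicycle. Let $L^j$ consist of the stations $1,\dots,j$ and the links between them. Let $X_j$ be the set of weights of the $(b_j,a_j')$-dipaths in $L^j$. We prove by induction that $|X_j| \geq j$, which is absurd for $j=q+1$.

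The dipath $b_1u_1v_1a_1'$ shows that $X_1 \neq \emptyset$. Let $j>1$, and put
\[ Y:=\lambda(b_j'b_{j-1}) \, X_{j-1} \, \lambda(a_{j-1}'a_j). \]
Then $|Y|=|X_{j-1}|$. Each element of $Y$ is the weight of a $(b_j',a_j)$-dipath whose internal vertices lie in $L^{j-1}$. We abbreviate the labels of station $j$ as follows:
\[ \alpha=\lambda(a_ju_j), \quad \beta=\lambda(b_ju_j), \quad \mu=\lambda(u_jv_j), \quad \alpha'=\lambda(v_ja_j'), \quad \beta'=\lambda(v_jb_j'), \]
\[ \gamma=\lambda(a_ja_j'), \qquad \delta=\lambda(b_jb_j'). \]
Such a $(b_j',a_j)$-dipath can be extended to a $(b_j,a_j')$-dipath in three ways: without a detour, with the detour on the forward track, or with the detour on the backward track. Hence $X_j$ contains the three sets
\[ \delta Y \gamma, \qquad \delta Y \alpha\mu\alpha', \qquad \beta\mu\beta' Y \gamma, \]
each of size $|Y|$. It also contains $\beta\mu\alpha'$, the weight of $b_ju_jv_ja_j'$.

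Suppose that $|X_j| \leq |Y|$. Then all three sets are equal to $X_j$. Comparing the first two gives $Y\gamma=Y\alpha\mu\alpha'$, and substituting this into the third gives
\[ X_j=\beta\mu\beta' \, Y \, \alpha\mu\alpha'. \]
So $\beta\mu\alpha'=\beta\mu\beta'\eta\alpha\mu\alpha'$ for some $\eta \in Y$, and cancellation yields $\beta'\eta\alpha\mu=1$. Now the arc $v_jb_j'$, a $(b_j',a_j)$-dipath of weight $\eta$ as above, and the dipath $a_ju_jv_j$ form a zero dicycle, a contradiction. Thus $|X_j|>|Y|=|X_{j-1}|$.
\qed

\begin{corollary}\label{subdiv}
If $\Gamma$ has order $q$, then every $\Gamma$-labelled subdivision of $L_{t(q+1)}$ contains $t$ disjoint zero dicycles.
\end{corollary}

{\bf Proof.}
Label each arc of the ladder with the weight of the dipath which replaces it. Then apply Lemma \ref{ladder} to $t$ disjoint blocks of $q+1$ consecutive stations.
\qed

\section{Digraphs without a small separator}\label{S3}

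We now find a subdivision of any given cubic digraph in a digraph without small separators. There are three steps. The first is the region growing argument of {\sc Leighton} and {\sc Rao} \cite{LR}, here with weights on the vertices. For $y:V(G) \to \mathbb{R}$ and $X \subseteq V(G)$ we write $y(X)=\sum_{v \in X}y(v)$, and for a dipath $P$ we write $y(P)=y(V(P))$.

\begin{lemma}\label{core}
Let $r>0$, and let $G$ be a digraph on $n$ vertices with no separator of size at most $4\ln(3n)/r$. Let $y:V(G) \to \mathbb{R}$ satisfy $y(V(G)) \leq 2$ and $y(v) \geq 1/n$ for all $v$. Then there is a set $W$ of at least $\frac{9}{10}n$ vertices such that, for all $w,w' \in W$, some $(w,w')$-dipath $P$ of $G$ has $y(P) \leq 2r$.
\end{lemma}

{\bf Proof.}
The {\em out-ball} of a vertex $c$ is the set of all $v$ for which $G$ has a $(c,v)$-dipath $P$ with $y(P) \leq r$. The {\em in-ball} is defined symmetrically. If both balls of some vertex have more than $\frac{19}{20}n$ elements, then their intersection serves as $W$. So assume that each vertex has a ball with at most $\frac{19}{20}n$ elements. We construct a separator of size at most $4\ln(3n)/r$, which is a contradiction.

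Start with $X:=V(G)$ and $Z:=\emptyset$, and repeat the following step while $X \neq \emptyset$. Take $c \in X$. We describe the case that its out-ball is small. In the other case all arcs are read backwards during this step. For $v \in X$, let $d(v)$ be the minimum of $y(P)$ over the $(c,v)$-dipaths $P$ in $G[X]$, or $\infty$ if there is none. For $0 \leq x \leq r$ put
\[ B_x:=\{v \in X: d(v) \leq x\}, \qquad Z_x:=\{v \in X: d(v)-y(v) \leq x<d(v)\}. \]
Then $|B_x| \leq \frac{19}{20}n$, the vertex $c$ is in $B_x \cup Z_x$, and every out-neighbour of $B_x$ in $X$ is in $B_x \cup Z_x$.

Consider the function
\[ f(x):=\frac1n+\int_0^x |Z_\xi| \, d\xi. \]
A vertex $v$ contributes at most $y(v)$ to the integral, and contributes nothing unless $v \in B_x \cup Z_x$. Since $y(c) \geq 1/n$, we get $f(x) \leq 2y(B_x \cup Z_x)$. We also have $f(r) \leq 3$, so that
\[ \int_0^r \frac{|Z_x|}{f(x)} \, dx=\ln\frac{f(r)}{f(0)} \leq \ln(3n). \]
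Hence some $x \in [0,r]$ satisfies
\[ |Z_x| \leq \frac{\ln(3n)}{r} f(x) \leq \frac{2\ln(3n)}{r} \, y(B_x \cup Z_x). \]
We add $Z_x$ to $Z$ and remove $B_x \cup Z_x$ from $X$.

The removed sets are nonempty and pairwise disjoint. So the process stops, with $|Z| \leq 4\ln(3n)/r$. Let $K$ be a strong component of $G-Z$, and consider the first step which removes a vertex of $K$. At that time $K$ lies in $G[X]-Z_x$ and meets $B_x$. In $G[X]-Z_x$ no arc leaves $B_x$ (in the reversed case, no arc enters it). Hence $V(K) \subseteq B_x$, and $Z$ is a separator.
\qed

\medskip

In the second step, duality turns these dipaths into random dipaths which visit each vertex rarely.

\begin{lemma}\label{flow}
Let $G$, $n$, and $r$ be as in Lemma \ref{core}. Then there are a nonempty set $W \subseteq V(G)$ and, for all $w,w' \in W$, a random $(w,w')$-dipath $P_{ww'}$ with the following properties.
\begin{itemize}
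\item[(i)] $P_{ww'}$ always has at most $2rn$ vertices.
\item[(ii)] If $w,w'$ are chosen uniformly and independently from $W$, then each vertex of $G$ lies on $P_{ww'}$ with probability at most $13r$.
\end{itemize}
\end{lemma}

{\bf Proof.}
A {\em routing} $R$ consists of a set $W_R$ of at least $\frac{9}{10}n$ vertices and, for all $w,w' \in W_R$, a $(w,w')$-dipath $P^R_{ww'}$ with at most $2rn$ vertices. Its {\em load} at a vertex $v$ is
\[ \ell_R(v):=n^{-2} \, |\{(w,w') \in W_R \times W_R: v \in V(P^R_{ww'})\}|. \]
Let $p$ be a probability distribution on $V(G)$, and apply Lemma \ref{core} with $y(v)=p(v)+1/n$. Each dipath $P$ obtained has at most $2rn$ vertices and satisfies $p(P) \leq 2r$. So there is a routing $R$ with $\sum_v p(v)\ell_R(v) \leq 2r$.

There are only finitely many routings. By the minimax theorem, there is therefore a random routing $R$ such that $\mathbb{E}\,\ell_R(v) \leq 2r$ for every $v$.

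Let $W$ be the set of vertices which belong to $W_R$ with probability at least $\frac23$. Since $|V(G) \setminus W_R| \leq n/10$ for every routing, we have $|W| \geq \frac{7}{10}n$. For $w,w' \in W$, the event $w,w' \in W_R$ has probability at least $\frac13$. Let $P_{ww'}$ be distributed as $P^R_{ww'}$ conditioned on this event. Then (i) holds, and the probability in (ii) is at most
\[ \frac{3n^2}{|W|^2} \, \mathbb{E}\,\ell_R(v) \leq \frac{300}{49} \cdot 2r<13r. \]
\qed

\medskip

The third step is a random embedding. The idea of sampling paths from a flow and keeping the paths of non-adjacent edges apart is the one used by {\sc Korhonen} and {\sc Lokshtanov} \cite{KL} for induced minors of undirected graphs. We need the local lemma in the following form \cite{AS}. Suppose that finitely many events have probability at most $p$ each, that each is mutually independent of all but at most $d$ of the others, and that $\mathrm{e}\,p(d+1) \leq 1$. Then with positive probability none of them occurs.

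\begin{theorem}\label{embed}
Let $H$ be a cubic digraph with $m \geq 1$ arcs, and let $G$ be a digraph on $n \geq 1$ vertices. Then $G$ has a separator of size at most $424\sqrt{mn}\,\ln(3n)$, or $G$ contains a subdivision of $H$ on at most $\sqrt{mn}$ vertices.
\end{theorem}

{\bf Proof.}
Suppose that there is no such separator. Put $r:=1/(106\sqrt{mn})$, and take $W$ and the random dipaths from Lemma \ref{flow}. Let $H'$ arise from $H$ by replacing each arc with a dipath of length $3$. It has $3m$ arcs.

\medskip

{\bf Claim.} There are a map $\varphi:V(H') \to W$ and, for each arc $f=xx'$ of $H'$, a $(\varphi(x),\varphi(x'))$-dipath $P_f$ with at most $2rn$ vertices, such that $P_f$ and $P_g$ are disjoint whenever $f$ and $g$ have no common end.

Choose each $\varphi(x)$ uniformly from $W$. For each arc $f$ of $H'$, draw a separate copy of the whole family $(P_{ww'})_{w,w' \in W}$. All these choices are made independently. For $f=xx'$, let $P_f$ be the member of the copy for $f$ which leads from $\varphi(x)$ to $\varphi(x')$.

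If $f$ and $g$ have no common end, let $E_{fg}$ be the event that $P_f$ meets $P_g$. These two dipaths are independent. Hence, by (ii) of Lemma \ref{flow}, $E_{fg}$ has probability at most $n(13r)^2$.

The event $E_{fg}$ is determined by the copies drawn for $f$ and $g$ and by the images of their ends. So it is mutually independent of all events $E_{f'g'}$ in which neither $f'$ nor $g'$ shares an end with $f$ or $g$. Each arc of $H'$ shares an end with at most four arcs, itself included. This leaves at most $8 \cdot 3m=24m$ events, $E_{fg}$ included. Since
\[ \mathrm{e} \cdot 169r^2n \cdot 24m=\frac{4056\,\mathrm{e}}{11236}<1, \]
the local lemma proves the claim.

\medskip

For $u \in V(H)$, let $G_u$ be the union of the three dipaths $P_f$ with $f$ incident with $u$ in $H'$. By the claim, the digraphs $G_u$ are pairwise disjoint.

Let $a=uv$ be an arc of $H$, and let $f_1,f_2,f_3$ be the arcs of $H'$ which replace it, in this order. The dipath $P_{f_2}$ starts on $P_{f_1}$, ends on $P_{f_3}$, and is disjoint from all $P_g$ with $g \notin \{f_1,f_2,f_3\}$. So it contains a dipath $M_a$ from $P_{f_1}$ to $P_{f_3}$ whose internal vertices lie in none of the digraphs $G_x$, $x \in V(H)$. The dipaths $M_a$ are pairwise disjoint.

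It remains to join them up inside each $G_u$. By symmetry we may assume that $u$ has one entering arc $a$ and two leaving arcs $a_1,a_2$. Let $z$ be the last vertex of $M_a$, and let $z_i$ be the first vertex of $M_{a_i}$. In $G_u$, the vertex $z$ can reach $\varphi(u)$, and $\varphi(u)$ can reach both $z_1$ and $z_2$. Take a $(z,z_1)$-dipath $Q_1$ in $G_u$. Then take a dipath $Q_2$ in $G_u$ which ends in $z_2$ and meets $Q_1$ exactly in its own first vertex $u^*$.

The dipaths $Q_1,Q_2$ for all $u$, together with all $M_a$, form a subdivision of $H$ in which $u^*$ represents $u$. It is contained in the union of the $P_f$, so it has at most $3m \cdot 2rn \leq \sqrt{mn}$ vertices.
\qed

\section{Digraphs with small separators}\label{S4}

Let $v_1,\dots,v_n$ be an ordering of $V(D)$. Put $V_i:=\{v_1,\dots,v_i\}$, and let $U_i$ be the set of vertices in $V_i$ which have an in-neighbour outside $V_i$. The {\em width} of the ordering is $\max_i|U_i|$. For $m \geq 1$ we write
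\[ s_m(x):=424\sqrt{mx}\,\ln(3x). \]

\begin{lemma}\label{order}
Let $D$ have $n \geq 2$ vertices, and suppose that every nonempty induced subdigraph $G$ of $D$ has a separator of size at most $s_m(|V(G)|)$. Then $D$ has an ordering of width at most $40s_m(n)$, and we can find one using $n^{O(s_m(n))}$ computations of strong components.
\end{lemma}

{\bf Proof.}
We order an induced subdigraph $G$ on $x$ vertices as follows. Find a separator $Z$ of size at most $s_m(x)$ by trying all vertex sets of at most this size. Number the strong components $G_1,\dots,G_h$ of $G-Z$ such that no arc leads from $G_j$ to $G_i$ for $i<j$. List $Z$ first, and then $G_1,\dots,G_h$, each of them ordered recursively. The recursion has depth $O(\log n)$, and the subdigraphs on each level are disjoint. This gives the bound on the number of computations.

An initial segment of the ordering splits at most one $G_i$. Suppose that a vertex of the segment is not in $Z$ and has an in-neighbour in $G$ outside the segment. Then both vertices belong to the component which is split. By induction, the width is therefore at most
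\[ s_m(x)+40\sqrt{19/20}\;s_m(x) \leq 40s_m(x). \]
\qed

\medskip

Such an ordering allows dynamic programming of the kind introduced for directed tree-decompositions in \cite{JRST}.

\begin{lemma}\label{dp}
Given an ordering of $V(D)$ of width at most $\omega$, Problem \ref{P2} can be solved in time $(qn+1)^{\omega}(qn)^{O(1)}$.
\end{lemma}

{\bf Proof.}
We may assume that $t \leq n$. A {\em partial solution at $i$} is a subdigraph $F$ of $D[V_i]$ which is a disjoint union of at most $t$ dicycles with weights in $S$ and of dipaths whose first vertices lie in $U_i$. Its {\em signature} records the number of dicycles and, for each dipath, its first vertex, its last vertex, and its weight. There are at most $(t+1)(qn+1)^{\omega}$ signatures at $i$.

Let $F'$ be a partial solution at $i+1$. Then $F:=F'-v_{i+1}$ is a partial solution at $i$. Indeed, the first vertex of a dipath of $F$ either lies in $U_{i+1} \cap V_i \subseteq U_i$, or is an out-neighbour of $v_{i+1}$ and hence lies in $U_i$, too. Moreover, either $F'=F$, or $F'$ arises from $F$ by adding
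\begin{itemize}
\item[(i)] the vertex $v_{i+1}$,
\item[(ii)] at most one arc from the last vertex of a dipath of $F$ to $v_{i+1}$, and
\item[(iii)] at most one arc from $v_{i+1}$ to the first vertex of a dipath of $F$.
\end{itemize}
The signature of $F$ and the chosen operation determine whether the result is a partial solution at $i+1$. They also determine its signature and the increase in the number of vertices.

We start with the empty digraph at $0$. For each $i$ and each signature which occurs at $i$, we keep one partial solution with the fewest vertices. By the above, the table for $i+1$ can be computed by applying all operations to the entries of the table for $i$. Since $U_n=\emptyset$, the entry at $n$ with $t$ dicycles is an optimal solution, and there is no solution if this entry is missing.
\qed

\begin{theorem}\label{main}
There is a deterministic algorithm which solves Problem \ref{P2} for digraphs on $n \geq 2$ vertices in time $(qn)^{O(\sqrt{tqn}\log n)}$.
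\end{theorem}

{\bf Proof.}
Let $H:=L_{t(q+1)}$. It has $m=9t(q+1) \leq 18tq$ arcs.

We first inspect all sets of at most $\sqrt{mn}$ arcs of $D$. There are at most $(qn^2+1)^{\sqrt{mn}}$ of them. If some of these sets form $t$ disjoint dicycles with weights in $S$, we return a smallest one. This is optimal, since every set which was not inspected is larger.

Suppose that none of them does. As $1 \in S$, Corollary \ref{subdiv} shows that $D$ contains no subdivision of $H$ on at most $\sqrt{mn}$ vertices. Hence no induced subdigraph $G$ of $D$ contains one on at most $\sqrt{m|V(G)|}$ vertices. By Theorem \ref{embed}, $D$ satisfies the assumption of Lemma \ref{order}. So we can compute an ordering of width $O(\sqrt{tqn}\log n)$ and finish by Lemma \ref{dp}. Each stage stays within the stated time.
\qed

\medskip

Taking $t=1$ and $S=\{1\}$ in this proof gives a structural statement.

\begin{corollary}\label{width}
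Let $D$ be a digraph on $n \geq 2$ vertices, labelled by a group of order $q$. Then $D$ has a zero dicycle of length $O(\sqrt{qn})$ or an ordering of width $O(\sqrt{qn}\log n)$.
\end{corollary}

For fixed $q \geq 2$, the width is best possible up to the logarithm. Let $h \geq 2$, and draw $h$ concentric clockwise dicycles. Cross them by $2h$ radial dipaths, directed alternately inwards and outwards. This cylindrical grid has $n=2h^2$ vertices. Give some label $g \neq 1$ to the $h$ arcs between two fixed consecutive radial dipaths, and the label $1$ to all other arcs.

Every dicycle uses an arc labelled $g$. It uses only one, because a simple closed curve winds at most once around the centre. So there is no zero dicycle. Now consider any ordering, and an initial segment $V_i$ with $i=h^2$. There is no arc from $V(D) \setminus V_i$ to $V_i \setminus U_i$. If $|U_i| \leq h/100$, then $U_i$ misses at least $99h/100$ concentric dicycles and a radial dipath of each direction. Their union is strongly connected and has at least $99n/100$ vertices, so it has an arc from $V(D) \setminus V_i$ to $V_i \setminus U_i$, a contradiction. Thus every ordering has width $\Omega(\sqrt n)$, and an algorithm with a substantially smaller exponent cannot rest on a width bound alone.

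The modulus in Theorem \ref{main} is part of the input. In particular, a shortest dicycle of length divisible by $q$ can be found in time $2^{o(n)}$ whenever $q=o(n/\log^4 n)$. For $q=n$ such a dicycle is hamiltonian, and ETH excludes this running time \cite{IPZ}. So this range of $q$ is best possible up to a polylogarithmic factor.

\section{Sets of residues which avoid zero}\label{S5}

It remains to see that the hard cases of Theorem \ref{hst} need exponential time. We use the reduction from \cite{APY,HST} and keep track of its size. Two known facts are needed.

First, by {\sc Impagliazzo}, {\sc Paturi}, and {\sc Zane} \cite{IPZ}, ETH implies that {\sc 3SAT} with $N$ variables and $M$ clauses cannot be solved in time $2^{o(N+M)}$.

Second, {\sc Fortune}, {\sc Hopcroft}, and {\sc Wyllie} \cite{FHW} transform such a formula, in polynomial time, into a digraph $G$ with four distinct vertices $s_1,t_1,s_2,t_2$. The formula is satisfiable if and only if $G$ has an $(s_1,t_1)$-dipath and an $(s_2,t_2)$-dipath which are disjoint. Their construction uses one gadget of constant size for each occurrence of a literal, so $G$ has $O(N+M)$ vertices and arcs.

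\begin{lemma}\label{lower}
Suppose that $0 \notin S$ and that $T:=\Z_q \setminus S$ is not a subgroup. Then Problem \ref{P1} cannot be solved in time $2^{o(n)}$ unless ETH fails.
\end{lemma}

{\bf Proof.}
As $T$ contains $0$ and is not closed under addition, there are $d_1,d_2 \in T$ with $d_1+d_2 \in S$. Neither of them is $0$, so we may regard them as integers in $\{1,\dots,q-1\}$.

Take $G$ as above, and replace each arc by a dipath of length $q$. Add a $(t_1,s_2)$-dipath of length $d_1$ and a $(t_2,s_1)$-dipath of length $d_2$, with new internal vertices. The resulting digraph $D$ has $O(N+M)$ vertices.

A dicycle of $D$ which uses at most one of the two added dipaths has length $0$, $d_1$, or $d_2$ modulo $q$, and these residues lie in $T$. A dicycle which uses both has length $d_1+d_2 \in S$ modulo $q$. The dicycles of the second kind correspond to the pairs of disjoint $(s_1,t_1)$- and $(s_2,t_2)$-dipaths in $G$. Hence $D$ is a yes-instance if and only if the formula is satisfiable.
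\qed

\medskip

Theorem \ref{hst}, Theorem \ref{main}, and Lemma \ref{lower} together give the classification.

\begin{theorem}\label{dichotomy}
Fix a positive integer $q$ and a set $S \subseteq \Z_q$.
\begin{itemize}
\item[(i)] If $\Z_q \setminus S$ is a subgroup, then Problem \ref{P1} is solvable in polynomial time.
\item[(ii)] If $0 \in S$, then Problem \ref{P1} is solvable in time $2^{O(\sqrt n\log^2 n)}$. Within the same time we can find a shortest dicycle as required, if there is one.
\item[(iii)] In all other cases, Problem \ref{P1} cannot be solved in time $2^{o(n)}$ unless ETH fails.
\end{itemize}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AK} N. Alon and M. Krivelevich, Divisible subdivisions, {\em J. Graph Theory} 98 (2021).

\bibitem{AS} N. Alon and J. H. Spencer, {\em The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{Am} A. Amarilli, Survey of results on the ModPath and ModCycle problems, arXiv:2409.00770.

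\bibitem{APY} E. M. Arkin, C. H. Papadimitriou, and M. Yannakakis, Modularity of cycles and paths in graphs, {\em J. ACM} 38 (1991).

\bibitem{BG} J. Bang-Jensen and G. Gutin, {\em Digraphs: Theory, Algorithms and Applications}, 2nd edition, Springer, 2009.

\bibitem{BBK} B. A. Berendsohn, S. Boyadzhiyska, and L. Kozma, Fixed-point cycles and approximate EFX allocations, {\em Proc. MFCS} 2022.

\bibitem{BHK} A. Bj\"orklund, T. Husfeldt, and P. Kaski, The shortest even cycle problem is tractable, {\em Proc. STOC} 2022.

\bibitem{FHW} S. Fortune, J. Hopcroft, and J. Wyllie, The directed subgraph homeomorphism problem, {\em Theoret. Comput. Sci.} 10 (1980).

\bibitem{GL} A. Galluccio and M. Loebl, Cycles of prescribed modularity in planar digraphs, {\em J. Algorithms} 21 (1996).

\bibitem{HST} E. Hemaspaandra, H. Spakowski, and M. Thakur, Complexity of cycle length modularity problems in graphs, {\em Proc. LATIN} 2004; arXiv:cs/0306131.

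\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane, Which problems have strongly exponential complexity?, {\em J. Comput. System Sci.} 63 (2001).

\bibitem{JRST} T. Johnson, N. Robertson, P. D. Seymour, and R. Thomas, Directed tree-width, {\em J. Combin. Theory Ser. B} 82 (2001).

\bibitem{KL} T. Korhonen and D. Lokshtanov, Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results, {\em Proc. SODA} 2024.

\bibitem{LR} T. Leighton and S. Rao, Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms, {\em J. ACM} 46 (1999).

\bibitem{McC} W. McCuaig, P\'olya's permanent problem, {\em Electron. J. Combin.} 11 (2004), R79.

\bibitem{MS} T. M\'esz\'aros and R. Steiner, Zero sum cycles in complete digraphs, {\em European J. Combin.} 98 (2021).

\bibitem{RST} N. Robertson, P. D. Seymour, and R. Thomas, Permanents, Pfaffian orientations, and even directed circuits, {\em Ann. of Math.} 150 (1999).

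\bibitem{Th} C. Thomassen, On the presence of disjoint subgraphs of a specified type, {\em J. Graph Theory} 12 (1988).

\end{thebibliography}

\end{document}
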